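# Transfer learning of phase transitions in percolation and directed percolation, with guaranteed critical points and exponents

Claude

*Autonomous unpublished manuscript*

## Abstract

Neural networks that see labels only deep inside two phases are widely used to estimate critical points, but the evidence that these estimates converge has been numerical. We give learning schemes for site percolation and (1+1)-dimensional directed percolation (DP) for which convergence can be proved. Two labeled configurations suffice, and any training algorithm that fits them, adversarial or not, may be used. The learned transition tends to $p_c$ for DP and for percolation in every dimension $d\ge2$, even from raw configurations. The schemes yield $\nu=4/3$ on the triangular lattice. They yield $\nu$ on the square lattice and $\nu_\perp$ for DP whenever these exponents exist.

We also analyze the unconstrained optimum of the label loss. On the whole images used in earlier work, it misses $p_c$ for DP and for the cubic lattice, and it scales with exponent $91/48$ instead of $4/3$ on the triangular lattice. Restricting the input to one row of the image removes these failures.

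## I. Introduction

Machine learning has become a common tool for locating phase transitions [1]. Supervised learning of percolation [2] needs labels that already encode the threshold or the spanning property. Transfer learning with a domain adversarial neural network (DANN) [3] avoids this by labeling only configurations whose phase is evident.

Shen *et al.* [4] applied a DANN to bond DP and to square-lattice site percolation, starting from labels on $[0,0.1]\cup[0.9,1]$. With sizes $L\le80$ they obtained good values of $p_c$ and of the spatial correlation exponent. For percolation they had to extract the largest cluster first. Raw configurations gave $p_c\simeq0.436$, and learning from them was left open.

Later studies used unsupervised and Siamese networks [5] and transformers [6]. Ordinary convolutional networks were found not to recognize the spanning cluster [7]. The scale-shared network of Alvez *et al.* [8] does recognize it, up to $L=1024$, but it is trained on crossing labels inside the critical window. On the theoretical side, Arnold and Schäfer [9] derived optimal predictors, Kim and Kim [10] studied the scaling of a minimal Ising classifier, and Issa and Scalettar [11] related learning by confusion to the Fisher information. We know of no proof that a classifier labeled far from criticality recovers the threshold or exponent of either percolation model.

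This paper supplies such proofs. The networks use the fact that max pooling retains only which features occur [12], and the argument is close in spirit to zero-one laws for graph networks [13]. Here the output is asymptotically constant on each phase separately, so one label per phase determines it.

Section II A introduces the models and Sec. II B the classifiers. Section II C proves convergence for single-row inputs. Section II D treats raw configurations and whole images and compares the schemes, and Sec. III concludes. All results are analytical.

## II. Transfer learning of phase transitions

### A. Models

Below, $c$ and $C$ are positive constants, independent of $L$, that may change from line to line. "Whp" means with probability tending to one as $L\to\infty$. The Harris and van den Berg–Kesten (BK) inequalities [19] are used freely.

#### 1. The DP model

The sites are the pairs $(x,t)$ with $x+t$ even. Each bond $(x,t)\to(x\pm1,t+1)$ is open with probability $p$. We use the strip $1\le x\le2L$, which has $L$ sites per row. All sites are active at $t=0$, and the process runs until $T=\lceil L^\zeta\rceil$, with $\zeta>1$. Reference [4] takes $\zeta=1.58$.

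On the infinite line, let $q_n$ be the extinction probability starting from $n$ adjacent sites. The Harris inequality gives $q_{n+k}\ge q_nq_k$, so we may define the spatial correlation length (cf. [15]) by

$$
\frac1{\xi_\perp(p)}=-\lim_{n\to\infty}\frac{\ln q_n}{n}. \tag{1}
$$

We say that $\nu_\perp$ exists if $\xi_\perp=(p-p_c)^{-\nu_\perp+o(1)}$ as $p\downarrow p_c$. We use three known results.

**(D1)** One has $1/2<p_c<0.9$. For $p<p_c$, the survival probability from one site decays exponentially in time. The length $\xi_\perp$ is finite exactly when $p>p_c$ [14,16].

**(D2)** At $p_c$, a box of height $n$ and width $cn^{2/5}$ is crossed from left to right with probability at least $c$ ([17], Theorems 1.2 and 1.3).

**(D3)** Consider oriented site percolation with a fixed range of dependence and density close enough to one. Extinction from $k$ adjacent sites has probability at most $Ce^{-k}$ [14,18].

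#### 2. The percolation model

Sites of $\Lambda=\{1,\dots,L\}^d$ are occupied independently with probability $p$, and the boundaries are free. The lattice is $\mathbb Z^d$ with $d\ge2$, or the triangular lattice drawn as $\mathbb Z^2$ with parallel diagonals. Distances are in the maximum norm.

To break ties, each site carries an independent uniform mark. Connected sets are ranked by size and then by their largest mark. The top-ranked cluster is called the largest.

**(P1)** For $p<p_c$, the size of the cluster of a site has an exponential tail [19].

**(P2)** On $\mathbb Z^d$ with $p>p_c$, a large cube of side $k$ contains a cluster of at least $ck^d$ sites, except with probability at most $e^{-ck^{d-1}}$. With probability tending to one, only one cluster has diameter above $\ln^2k$ [20]. The wedge $\mathbb Z\times\mathbb N^{d-1}$ percolates [21].

In the plane, let $\xi(p)$ be Kesten's correlation length, which is finite for $p\ne p_c$ [22]. We say that $\nu$ exists if $\xi=|p-p_c|^{-\nu+o(1)}$. Let $\theta_n(p)$ be the probability that a site is connected to distance $n$, and put $\pi_n=\theta_n(p_c)$. We often assume

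$$
p\ge p_c\quad\text{or}\quad \xi(p)\ge L. \tag{2}
$$

**(P3)** Take a rectangle whose sides are fixed multiples of $L$. It has an occupied lengthwise crossing with probability at least $c$ under (2), and at least $1-Ce^{-cL/\xi}$ for $p>p_c$. The same holds for vacant crossings on the matching lattice, with the two sides of $p_c$ exchanged. Under (2), $\theta_L\ge c\pi_L$ [22].

**(P4)** On the triangular lattice, $p_c=1/2$, $\nu=4/3$ and $\pi_n=n^{-5/48+o(1)}$ [23].

### B. The learning methods

Fix $r=0.9$ and $0<l\le0.1$ with $l<p_c$. Label 0 is given on a finite set $\mathcal S_0\subset[0,l]$ containing $l$, and label 1 on a finite set $\mathcal S_1\subset[r,1]$ containing $r$. The target domain is $[l,r]$. A network decides "1" when its output exceeds $1/2$. We study three classifiers.

**The row network** reads $X\in\{0,1\}^L$ and returns

$$
f(X)=G\Big(\max_i\, g(X_i,\dots,X_{i+R-1})\Big). \tag{3}
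$$

The width $R$ is fixed and the maximum is componentwise. The vector function $g$ and the head $G$ are arbitrary and may depend on $L$. This covers every unpadded, unit-stride convolutional network with receptive field $R$ and global max pooling.

Draw one configuration at $p=l$ and one at $p=r$. The network is *fitted* if it classifies both correctly. Training may also use further data or a domain classifier. Our statements about fitted networks hold whp over these two samples, simultaneously for all fitted weights.

**The graph network** reads a raw percolation configuration. Each occupied site $v$ starts with the vector $g(v/L)$. Adjacent occupied sites repeatedly replace their vectors by the componentwise maximum, until nothing changes. If $h_v$ is the final vector at $v$, the output is

$$
f=G\Big(\max_{v\ \mathrm{occupied}}\varphi(h_v)\Big). \tag{4}
$$

The trainable maps $g,\varphi,G$ are $M$-Lipschitz in the maximum norm, for a fixed $M\ge1$. This network is *fitted* if $f\le1/4$ on the first sample and $f\ge3/4$ on the second.

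**The optimal classifier** minimizes the population cross-entropy of the labels over all functions of the input [9]. If $P_p$ is the law of the input, it decides "1" on $x$ exactly when

$$
\sum_{b\in\mathcal S_1}P_b(x)>\sum_{a\in\mathcal S_0}P_a(x). \tag{5}
$$

Let $Y_L(p)$ be the probability that a fresh sample is assigned "1". A classifier *locates* $p_c$ if, for fixed $p\in[l,r]$, $Y_L(p)\to0$ when $p<p_c$ and $Y_L(p)\to1$ when $p>p_c$. In the plane it *resolves the critical window* if the following hold for large $L$ and all $p\in[l,r]$.

**(W1)** For each $a>0$ there is $K$ such that $|Y_L(p)-\mathbf 1_{p>p_c}|\le a$ whenever $\xi(p)\le L/K$.

**(W2)** There is $a_0>0$ such that $Y_L\ge a_0$ under (2), and $Y_L\le1-a_0$ whenever $p\le p_c$ or $\xi(p)\ge L$.

Together these say that $Y_L$ rises from near 0 to near 1 precisely where $\xi\gtrsim L$. If $\nu$ exists, this interval has width $L^{-1/\nu+o(1)}$.

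### C. The results

#### 1. Data sets of the models

For DP, the input $X$ is the row at time $T$. For percolation, it is the indicator of the largest cluster on the line $\Gamma=\{1,\dots,L\}\times\{1\}^{d-1}$, which in the plane is the bottom row. We identify $X$ with its set of ones.

Call a row *complete* if it contains all $2^R$ words of length $R$. Call it *rich* if its first and last fortieths are both complete. The maximum in (3) has the same value on every complete row. Hence, if the first labeled row is empty and the second is complete, every fitted row network satisfies

$$
P_p(X\text{ complete})\le Y_L(p)\le P_p(X\ne\emptyset). \tag{6}
$$

Fitted weights then exist: let $g$ be the largest letter in its window and $G$ the identity.

#### 2. Bond DP

**Theorem 1.** *For every $\zeta>1$, the fitted row networks and the optimal classifier of $X$ locate $p_c$. If $\zeta>5/2$, then uniformly in $p\in[l,r]$,*

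$$
Y_L\to0\ \text{ where }\ \xi_\perp>2L,\qquad Y_L\to1\ \text{ where }\ \xi_\perp\le\frac{L}{(2\zeta+1)\ln L}. \tag{7}
$$

*If in addition $\nu_\perp$ exists, every solution of $Y_L(p_L)=1/2$ obeys $p_L-p_c=L^{-1/\nu_\perp+o(1)}$.*

Put $V=P_p(X\ne\emptyset)$. Exponential lifetimes at a fixed supercritical parameter are classical [15]. We need bounds that remain valid as $p\to p_c$.

**Lemma 1.**

1. *One has $1-V\le(T+1)^2e^{-(L-1/2)/\xi_\perp}$.*
2. *If $\zeta>5/2$, then $V\to0$ uniformly over those $p$ with $\xi_\perp(p)>2L$.*

*Proof of part 1.* We use the contour method [14]. Dual sites have $x+t$ odd, and each diagonal dual step crosses one bond. A *barrier* is a dual path all of whose leftward steps cross closed bonds.

If the strip dies out, the upper boundary of the active region contains a barrier from $x=2L$ to $x=1$ inside $[1,2L]\times[0,T]$. So for some heights $t_1,t_2$, a barrier from $(2L,t_1)$ to $(1,t_2)$ in this box has probability $\beta\ge(1-V)/(T+1)^2$.

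The map $(x,t)\mapsto(x-2L+1,\ t_1+t_2-t)$ preserves parity, leftward steps and the law of the bonds. It produces a barrier event of the same probability that starts at $(1,t_2)$ and returns to height $t_1$. Chain $2m$ pieces of the two kinds alternately, and shift the chain into $t\ge0$. Join both ends to $t=0$ by closing at most $CT$ bonds.

An infinite path starting between the two ends has net intersection number one with the resulting barrier. It therefore crosses a leftward step and cannot be open. By the Harris inequality,

$$
q_{m(2L-1)-2}\ge(1-p)^{CT}\beta^{2m}.
$$

Letting $m\to\infty$ gives $\beta\le e^{-(L-1/2)/\xi_\perp}$.

*Proof of part 2.* Fix $a>0$, and suppose that $p\ge p_c$ and $V\ge a$. Choose an even $H$ with $L^{5/2}\ll H\ll T$, and let $S_i=[2Li+1,\,2L(i+1)]$. For $i+j$ even, call $(i,j)$ *good* if both of the following occur:

- $S_i\times[2Hj,\,2Hj+3H]$ is crossed from bottom to top;
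- $(S_{i-1}\cup S_i\cup S_{i+1})\times[2Hj+2H,\,2Hj+3H]$ is crossed in both horizontal directions.

Disjoint time intervals are independent, so the first event has probability at least $a^{1/\lfloor T/3H\rfloor}\to1$. The second box contains a diverging number of disjoint boxes of height $CL^{5/2}$. By (D2) and monotonicity, the second event also has probability tending to one.

By planarity, the horizontal crossings of $(i,j)$ lead from its vertical crossing to those of $(i\pm1,j+1)$, whenever these are good. Goodness has a fixed range of dependence. Thus (D3) gives $q_{2kL}\le Ce^{-k}$, that is $\xi_\perp\le2L$, for all $L\ge L_0(a)$.

Since $\xi_\perp(p_c)=\infty$, this also shows that $V<a$ at $p_c$. Monotonicity extends this to $p<p_c$. ∎

*Proof of Theorem 1.* By (D1) and Lemma 1, all the claimed limits hold with $V$ in place of $Y_L$. It remains to transfer them to the two classifiers.

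*Row network.* By (6), it suffices to show that $X$ is complete whp whenever $V\to1$. Let $n$ be the number of active sites at time $T-R$. Closing their outgoing bonds kills the process, so for each fixed $k$,

$$
P_p(n\le k)\le(1-p)^{-2k}(1-V)\to0.
$$

Whp we can therefore choose a diverging number of active sites at that time, all at distance at least $4R+4$ from each other and from the walls.

From each chosen site, open the forward cone for $R-1$ steps. Then open or close both bonds entering each of $R$ consecutive final sites of the cone, as a given word dictates. These trials are independent, and each has probability at least $c$. Hence every word appears whp.

*Optimal classifier.* For $a\le l$ and any row $x\ne\emptyset$, counting paths gives $P_a(x)\le L(2l)^T$.

For a lower bound on $P_r(x)$, consider the triangle whose base is row $T-1$. Any active site at time $T-3L$ can be joined to its apex by $2L$ bonds. The apex can be joined to the whole base by $O(L\ln L)$ bonds, by halving the base recursively. One more step produces $x$. Thus

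$$
P_r(x)\ge V(r)\,e^{-CL\ln L}\gg L(2l)^T.
$$

For the empty row, $P_l(\emptyset)\to1$, while $P_b(\emptyset)\to0$ for $b\in\mathcal S_1$. So for large $L$, rule (5) decides "1" exactly on the nonempty rows, and $Y_L=V$.

Finally, (7) gives $\xi_\perp(p_L)=L^{1+o(1)}$, which is the last claim. ∎

#### 3. Site percolation

**Theorem 2.** *In every dimension $d\ge2$, the fitted row networks locate $p_c$. On the square and triangular lattices they resolve the critical window. The same holds for the optimal classifier of $X$ if $l$ is below a constant depending only on the lattice. On the square lattice, every $l\le0.1$ is allowed.*

We first need a planar estimate. Under (2), for $1\le j\le n\le L$,

$$
\theta_j\le C(n/j)^{1/2}\theta_n,\qquad\text{and hence}\qquad \sum_{|x|\le3n}\theta_{\lfloor|x|/3\rfloor}^2\le Cn^2\theta_n^2. \tag{8}
$$

This is the argument of Ref. [25]. A crossing of a square of side $2n$ meets one of $O(n/j)$ boxes of radius $j$ covering the middle column, and leaves that box along two disjoint arms. By (P3) and BK, one such arm has probability at least $c(j/n)^{1/2}$. Gluing it to an arm from the center, by means of an occupied circuit at scale $j$, gives (8).

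Now remove rows 1 and 2 of $\Lambda$. Divide the rest into $m$ nearly equal horizontal strips, and also into $m$ nearly equal vertical strips. Let $N_m$ be the event that all $2m$ strips have occupied lengthwise crossings. These crossings belong to a single cluster $\mathcal K$ of $\Lambda$. Put $n=\lceil3L/m\rceil$. The next lemma is a conditional form of the second-moment estimates in Ref. [24].

**Lemma 2.** *Assume (2), with $m$ large and $L\ge L_0(m)$. Conditionally on $N_m$, with probability at least $1-C/m$, the cluster $\mathcal K$ is the largest and has at least $s_*=L^2\theta_n/8$ sites. The constant $C$ does not depend on $m$.*

*Proof.* Let $Z$ count the sites of the central square of side $\lceil L/2\rceil$ that are connected to distance $n$. Such a connection traverses a strip, so on $N_m$ all these sites lie in $\mathcal K$.

We have $EZ\ge2s_*$. The indicators of sites more than $2n$ apart are independent, so (8) gives $\operatorname{Var}Z\le CL^2n^2\theta_n^2$. The Chebyshev and Harris inequalities yield $P(Z<s_*\mid N_m)\le C/m^2$.

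On $N_m$, every other cluster has vertical extent at most $n$, and its internal connections occur disjointly from $N_m$. Such a cluster of size at least $s_*$ contributes at least $s_*^2$ ordered connected pairs. By the BK and Markov inequalities, its existence has conditional probability at most

$$
\frac1{s_*^2}\sum_{|u_2-v_2|\le n}P(u\leftrightarrow v)\le\frac{CL^2\,(n^2+Ln)\,\theta_n^2}{s_*^2}\le\frac Cm .
$$

Here we used (8) for pairs within distance $3n$, and the bound $\theta_n^2$ for the others. ∎

*Proof of Theorem 2.* We bound the probabilities of empty and rich rows, and then check that the optimal classifier separates them.

*Empty rows.* Take $m$ congruent disjoint slabs of thickness $\lfloor L/m\rfloor$ in the second coordinate, with the first containing $\Gamma$. Let $U_j$ be the top rank of a cluster of slab $j$ considered alone.

If the largest cluster of $\Lambda$ lies in the first slab, then $U_1$ exceeds every other $U_j$. By symmetry this has probability at most $1/m$. Therefore

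$$
P_p(X\ne\emptyset)\le\frac1m+P_p(\Gamma\text{ is connected to the outside of slab }1). \tag{9}
$$

For fixed $p<p_c$ the last term tends to zero by (P1), so $X$ is empty whp. In the plane, (P3) bounds that term by $C_me^{-c_mL/\xi}$ for all $p<p_c$.

In the plane with $p\le p_c$ or $\xi\ge L$, take $m=2$. A vacant horizontal crossing of slab 1, together with $U_1\le U_2$, forces $X=\emptyset$. Given the marks and slab 2, both events are decreasing in the occupation of slab 1. The Harris inequality and (P3) give $P_p(X=\emptyset)\ge c$.

*Rich rows in the plane.* Condition on rows $3,\dots,L$, with $N_m$ occurring. The vertical crossings supply at least $cm$ well-separated sites of $\mathcal K$ in row 3 above each end fortieth of $\Gamma$.

Below each such site, with probability at least $c$ and independently, $R$ consecutive sites of row 2 are occupied and the $R$ sites under them spell a given word. That word then appears in $\mathcal K\cap\Gamma$. With Lemma 2, this gives under (2)

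$$
P_p(X\text{ rich})\ge P_p(N_m)\big[1-C/m-2^{R+1}e^{-cm}\big]. \tag{10}
$$

By (P3) and the Harris inequality, $P_p(N_m)\ge c_m$ under (2). For $p>p_c$, also $P_p(N_m)\ge1-C_me^{-c_mL/\xi}$.

*Rich rows for $d\ge3$.* Fix $p>p_c$ and a word. Consider the event that:

- the word appears on the line of $\Gamma$ at position $x$;
- the adjacent sites with second coordinate 2 are occupied;
- those sites lie in an infinite cluster of the wedge $\{x_2\ge2,\ x_3,\dots,x_d\ge1\}$.

This event has positive probability by (P2). By ergodicity, it occurs whp for some $x\in[L/120,L/60]$, and likewise at the other end of $\Gamma$. The corresponding cluster of $\Lambda$ has diameter at least $L/200$, so by (P2) it is whp the largest. Hence $X$ is rich whp.

Choose first $m$ and then $K$ large. The estimates above then prove all the claims for any classifier that decides "0" on the empty row and "1" on rich rows. By (6), this includes the fitted row networks.

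*The optimal classifier.* The same estimates give $P_l(\emptyset)\to1$ and $P_b(\emptyset)\to0$ for each $b\in\mathcal S_1$. So the empty row receives "0".

Let $x$ be a rich row. It contains two sites at distance at least $0.95L$. If $\Delta$ is the lattice degree and $\Delta l<1$, counting paths gives $P_a(x)\le C(\Delta l)^{0.95L}$ for $a\le l$.

To bound $P_r(x)$ from below, choose a site $u$ that lies in the largest cluster of $\Lambda\setminus\Gamma$ with probability at least $1/(2L^d)$. Occupy the tube $(\{1,\dots,L\}\times\{1,2\}^{d-1})\setminus\Gamma$ and a shortest path from $u$ to it, and set $\Gamma$ equal to $x$. The cluster of the tube is now strictly the largest, and it meets $\Gamma$ exactly in $x$. Only $O(L)$ sites were prescribed, so $P_r(x)\ge e^{-CL}$, with $C$ independent of $l$. For small $l$, rule (5) decides "1".

On the square lattice both bounds can be sharpened. Weight each walk according to its horizontal displacement, with parameter $\lambda=0.13$. Since $0.1(\lambda+\lambda^{-1}+2)<1$,

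$$
P_a(x)\le\lambda^{0.95L}\sum_{k\ge0}\big[0.1(\lambda+\lambda^{-1}+2)\big]^k\le C\,(0.144)^L. \tag{11}
$$

For the lower bound, choose a column that meets the largest cluster of rows $3,\dots,L$ with probability at least $1/(2L)$. Occupy that column within those rows, and all of row 3. This costs a factor of at least $0.81^L$. In rows 1 and 2, impose the following:

- in a column belonging to $x$, both sites are occupied (probability $0.81$);
- in a column outside $x$ but adjacent to it, the bottom site is vacant (probability $0.1$);
- in any other column, at least one of the two sites is vacant (probability $0.19$).

The cluster of row 3 then meets $\Gamma$ exactly in $x$. It is the largest, since the only additional clusters lie within row 1. There are at most $2|x|$ columns of the second kind, and $0.81\times0.1^2>0.19^3$. Hence

$$
P_r(x)\ge\frac{(0.81\times0.19)^L}{2L}=\frac{(0.1539)^L}{2L},
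$$

which dominates (11). ∎

### D. Discussions

#### 1. Learning without data preprocessing

Raw configurations have the same law on the square and triangular lattices, although the thresholds differ. A learner must therefore be told which sites are adjacent. The graph network receives this information through its propagation step. It is given neither a selected cluster nor crossing labels.

**Theorem 3.** *On raw configurations, the fitted graph networks locate $p_c$ in every dimension $d\ge2$. On the square and triangular lattices they resolve the critical window.*

*Proof.* Put $\varepsilon=1/(10M^3)$. Call a set *dense* if it comes within $\varepsilon L$ of every point of $[0,L]^d$. The isolated occupied sites are dense whp, uniformly in $p\in[l,r]$. Within that event, define:

- $E_-$: all clusters have diameter at most $\varepsilon L$;
- $E_+$: one cluster is dense, and all others have diameter at most $\varepsilon L$.

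The vector $h_v$ is the maximum of $g(u/L)$ over the cluster of $v$. On $E_-$, the set $\{h_v\}$ is therefore within Hausdorff distance $M\varepsilon$ of $g([0,1]^d)$. On $E_+$, it is within $M\varepsilon$ of $g([0,1]^d)\cup\{\max g\}$.

So on each event the output lies within $M^3\varepsilon=1/10$ of a number that depends only on the weights. Two configurations in the same event have outputs differing by at most $1/5$.

For fixed $p<p_c$, the event $E_-$ holds whp by (P1). For fixed $p>p_c$ on $\mathbb Z^d$, apply (P2) to $\Lambda$ and to a covering by cubes of side $\varepsilon L/2$. This shows that $E_+$ holds whp.

In the plane, divide the whole box into $m>3/\varepsilon$ strips in each direction. Given dense isolated sites, occupied crossings of all strips imply $E_+$, and vacant crossings of all strips imply $E_-$. By (P3), these events have probability near one on the respective sides of $p_c$ when $L/\xi$ is large. They have probability at least $c$ in the respective ranges of (W2).

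In particular, the two labeled samples lie whp in $E_-$ and $E_+$. A fitted network then has $f\le0.45$ on $E_-$ and $f\ge0.55$ on $E_+$. Thus $P_p(E_+)\le Y_L(p)\le1-P_p(E_-)$, and the claims follow. ∎

Fitted weights exist whp already for $M=2$. One may take $g(x)=(x_1,-x_1)$, $\varphi(h)=h_1+h_2$, and $G$ the identity.

#### 2. Learning from whole images

Earlier studies supply the whole image of the largest cluster, or the whole DP history. This extra information makes the optimal classifier a worse estimator of the transition. Define

$$
\kappa=\ln\frac{r(1-l)}{l(1-r)},\qquad p^*=p^*(l,r)=\frac1\kappa\ln\frac{1-l}{1-r}. \tag{12}
$$

Then $l<p^*<r$. Moreover, $p^*=1/2$ for $l=0.1$, and $p^*<1/2$ for smaller $l$.

**Theorem 4.** *Consider the optimal classifier of whole images.*

*(a) For the largest cluster on $\mathbb Z^d$, $Y_L(p)\to\mathbf 1\{p>\max(p_c,p^*)\}$ for every $p\in[l,r]\setminus\{p_c,p^*\}$.*

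*(b) On the square or triangular lattice, suppose that $p^*<p_c$. If $p_L\in[l,r]$ and $Y_L(p_L)$ stays bounded away from 0 and 1, then eventually $p_L<p_c$, and $\xi=\xi(p_L)$ satisfies*

$$
\frac{cL^{4/3}}{\ln^3L}\le\xi^2\pi_\xi\le CL^{4/3},\qquad \xi\le CL^{8/9}. \tag{13}
$$

*On the triangular lattice, $p_c-p_L=L^{-48/91+o(1)}$.*

*(c) For DP with $l=0.1$, $Y_L(p)\to1$ for all $p\in(1/2,r]$.*

With the initial labels of Ref. [4], the optimum thus gives $1/2$ on the cubic lattice, where $p_c<1/2$ [27]. It also assigns subcritical DP samples to the active phase. In the plane it finds $p_c$, but its transition lies outside the critical window.

For a connected set $A$, let $s=|A|$, let $\tau$ be the number of its neighboring sites in $\Lambda$, and put $\rho=s/(s+\tau)$.

**Lemma 3.** *For each $\varepsilon>0$ there are $s_0,c,C$ such that, for large $L$, the decision on the image $A$ is as follows.*

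1. *It is "0" if $s_0\le s\le cL^{d^2/(2d-1)}$.*
2. *It is $\mathbf 1\{\rho>p^*\}$ if $s\ge CL^{d^2/(d+1)}$ and $|\rho-p^*|\ge\varepsilon$.*

*In the plane both exponents equal $4/3$.*

*Proof.* We have

$$
P_p(A)=p^s(1-p)^\tau Q_p(A),
$$

where $Q_p(A)$ is the conditional probability that no other cluster outranks $A$.

For part 2, put $k=\lfloor s^{1/d}\rfloor$. Vacating all remaining sites with a coordinate divisible by $k$ leaves only competitors smaller than $s$. So $Q_l,Q_r\ge\exp(-CL^ds^{-1/d})$, and

$$
\ln\frac{P_r(A)}{P_l(A)}=\kappa(s+\tau)(\rho-p^*)+O(L^ds^{-1/d}). \tag{14}
$$

The first term dominates in the stated range. The other labels do not change the decision. Indeed, $a^s(1-a)^\tau$ increases on $[0,l]$ if $\rho>p^*$, and it decreases on $[r,1]$ if $\rho<p^*$.

For part 1, pack $\Lambda$ with disjoint cubes of side $k=\lceil Ks^{1/d}\rceil$, where $K$ is a large constant. By (P2), at any $b\ge r$ each cube contains a cluster larger than $s$, except with probability at most $e^{-ck^{d-1}}$. The triangular lattice inherits this bound from the square lattice.

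Walking around a spanning tree shows that $A$ and its neighbors meet at most $C(1+s/k)$ cubes. In the stated range, this is less than half of all the cubes. The other cubes are independent, so $Q_b\le\exp(-cL^ds^{-1/d})$.

On the other hand, (P1) and the Harris inequality give $Q_l\ge(1-e^{-cs})^{L^d}$. Since $\tau\le\Delta s$,

$$
\ln\frac{P_b(A)}{P_l(A)}\le Cs+2L^de^{-cs}-cL^ds^{-1/d}.
$$

Take $s_0$ large and the constant in the upper limit on $s$ small. The right side then tends to $-\infty$ uniformly, because $s^{1+1/d}\le s^{2-1/d}$. ∎

*Proof of Theorem 4.* Exploring a cluster reveals independent Bernoulli variables. Hoeffding's inequality, summed over starting sites and exploration lengths, shows that whp every cluster with $s\ge L$ has $|\rho-p|\le\varepsilon$. Also, the largest cluster has $s\ge s_0$ whp. Both statements are uniform in $p\in[l,r]$.

(a) Whp, $s=O(\ln L)$ for $p<p_c$ and $s\ge cL^d$ for $p>p_c$. Apply Lemma 3.

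(b) Choose $\varepsilon$ with $p^*+2\varepsilon<p_c$. By (P1) and Lemma 3, $Y_L\to0$ uniformly for $p\le p^*+2\varepsilon$. For larger $p$, the lemma gives

$$
P_p(s\ge CL^{4/3})-o(1)\le Y_L(p)\le P_p(s>cL^{4/3})+o(1). \tag{15}
$$

Write $\mu(n)=n^2\pi_n$. By (8), $\mu(n)\ge cn^{3/2}$. Let $k$ be the least integer with $\mu(k)\ge KL^{4/3}$, where $K$ is large. Then $k=O(L^{8/9})$.

Suppose that $p_L\ge p_c$ or $\xi\ge k$. By Lemma 2 and (P3), a square of side $k$ contains a cluster of at least $c\mu(k)$ sites with probability at least $c$. The box holds a diverging number of disjoint such squares, so (15) would give $Y_L\to1$. Hence $p_L<p_c$ and $\xi<k$. This proves both upper bounds in (13).

For the lower bound, (P3) shows that whp all clusters have diameter at most $n=\lceil C\xi\ln L\rceil$. By (8), monotonicity and Markov's inequality, a square of side $n+1$ contains a cluster of at least $s_1=\lceil C\mu(n)\rceil$ sites with probability at most $1/2$.

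We now use the splitting argument of Ref. [26]. A connected set of $6js_1$ sites contains $j$ disjoint connected sets of at least $s_1$ sites each. To find them, repeatedly remove a minimal rooted subtree of size at least $s_1$ from a spanning tree. Each removed subtree has at most $6s_1$ sites.

By BK, a cluster of $6js_1$ sites occurs in a given square with probability at most $2^{-j}$. Take $j=\lceil4\ln L\rceil$ and sum over the at most $L^2$ squares. Whp,

$$
s\le C\mu(n)\ln L\le C\mu(\xi)\ln^3L.
$$

Together with (15), this completes (13). On the triangular lattice, (P4) gives $\mu(\xi)=(p_c-p_L)^{-91/36+o(1)}$, and $\frac43\cdot\frac{36}{91}=\frac{48}{91}$.

(c) A site with $j$ active parents becomes active with probability $u_1(p)=p$ or $u_2(p)=p(2-p)$. Suppose the image contains $n_j$ such trials, with $k_j$ successes. Its likelihood at parameter $a$ is

$$
\prod_{j=1}^2u_j(a)^{k_j}\,[1-u_j(a)]^{n_j-k_j}.
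$$

For each $\delta>0$, the strong law of large numbers gives $|k_j-n_ju_j(p)|\le\delta n_j+O(1)$ in probability.

The mean log-likelihood ratio per trial favors $r$ over every $a\in(0,l]$ once $u_j(p)>p^*(u_j(l),u_j(r))$. These thresholds are $1/2$ for $j=1$ and $p^*(0.19,0.99)<0.73$ for $j=2$. Both are exceeded when $p>1/2$, since then $u_2(p)>3/4$. As $n_1+n_2\ge L$, the likelihood ratios diverge. The likelihood at $a=0$ vanishes whp. ∎

Equation (14) explains the anomalous exponent. A planar cluster of size $s$ supplies evidence of order $s$ for the dense phase. The absence of a larger cluster supplies evidence of order $L^2/\sqrt s$ against it. The two balance at $s\sim L^{4/3}$, well below the critical cluster size.

Theorem 4 does not contradict the simulations of Ref. [4], which used finite networks, an adversarial term and an enlarged source domain. It shows that minimizing the label loss on the initial source domain cannot by itself justify their values.

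#### 3. Comparison with earlier learning schemes

| Scheme | Labeled data | Input | Evidence for $p_c$ and the exponent |
|---|---|---|---|
| DANN [4] | Thousands of samples, initially far from $p_c$ | Largest cluster; whole DP history | Numerical, $L\le80$ |
| Scale-shared network [8] | $2\times10^4$ per size, in the critical window | Raw percolation | Numerical, $L\le1024$ |
| Row network | Two samples, far from $p_c$ | One row of the largest cluster or DP history | Theorems 1 and 2 |
| Graph network | Two samples, far from $p_c$ | Raw percolation | Theorem 3 |

In the plane and for DP, few unlabeled samples are needed as well. Run $J=\lceil\ln^2L\rceil$ bisection steps for the equation $Y_L=a$. At each step, estimate $Y_L$ to within $\min(a,1-a)/2$ from $O(\ln J)$ fresh samples. By Hoeffding's inequality, all the estimates are this accurate whp. The final bracket is shorter than any power of $1/L$. Applying (W1) and (W2), or (7), to its two ends locates it without assuming that $Y_L$ is monotone.

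In the plane, let $\hat p_L^-$ and $\hat p_L^+$ be the results at levels $a$ and $1-a$, with $a<a_0/2$. For DP with $\zeta>5/2$, let $\hat p_L$ be the result at level $1/2$. All three converge to $p_c$. Whenever the exponents exist,

$$
\frac{\ln L}{-\ln(\hat p_L^+-\hat p_L^-)}\to\nu,\qquad \frac{\ln L}{-\ln(\hat p_L-\hat p_{L^2})}\to\nu_\perp \tag{16}
$$

in probability. This uses $O(\ln^2L\,\ln\ln L)$ unlabeled configurations per size, and no prior value of $p_c$ or of the dynamical exponent.

## III. Conclusion

One labeled configuration from deep inside each phase is enough to learn the thresholds of site percolation and DP, with a proof of convergence. The same labels determine the correlation exponent in the planar models, and percolation can be learned from raw configurations. For an unconstrained classifier, the choice of input is decisive. A single row gives the correct critical behavior, whereas the whole image can give a wrong threshold or a wrong exponent.

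The results are asymptotic and assume free boundaries. They do not sharpen the known numerical values of the critical constants. The value $\nu=4/3$ is unconditional only on the triangular lattice. For the square lattice and DP, what is proved unconditionally is the relation to the true correlation length. The DP exponent also requires longer runs than those of Ref. [4]. Reaching $\zeta=1.58$ for that exponent, and resolving the critical window for $d\ge3$, are left for future work.
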